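\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\num}[1]{\lvert #1\rvert}
\newcommand{\pair}[1]{\langle #1\rangle}
\newcommand{\cj}[1]{{}^{#1}}
\newcommand{\Gt}{\widetilde G}
\newcommand{\Qt}{\widetilde Q}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}

\swapnumbers
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}

\title{Commutators and finite covers of random 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $Q$ be a non-abelian finite simple group. Dunfield and Thurston proved
that the number of $Q$-covers of a random Heegaard splitting of large genus
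is asymptotically Poisson, with mean $\num{H_2(Q;\Z)}/\num{\Out(Q)}$. We give
a short proof in which their arguments with bordism, handles and curves are
replaced by three commutator identities.

They also proved, using the classification of finite simple groups, that in
large genus the mapping class group acts as the alternating group on each
orbit of $Q$-quotients of a surface group. We prove this without the
classification, by writing down a mapping class that moves few quotients.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper is about counting the finite covers of a random 3-manifold. When
the covering group is a fixed non-abelian simple group, Dunfield and Thurston
\cite{DT} found that the count obeys a Poisson law whose mean involves the
Schur multiplier. In their proof the multiplier enters as a bordism group.
Our aim is to show that it can be read off from the rule for expanding a
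commutator $[ab,c]$, and that this leads to a short and elementary proof.

\subsection{Random Heegaard splittings}
Let $H_g$ be a handlebody of genus $g$, with boundary $\Sigma_g$, and let
$\M_g$ be the mapping class group of $\Sigma_g$. Gluing two copies of $H_g$
by $\phi\in\M_g$ gives a closed 3-manifold $N_\phi$. We take $\phi$ to be a
product of $L$ independent uniform elements of a finite generating set of
$\M_g$ that contains the identity. A \emph{$Q$-cover} of $N_\phi$ is a normal
subgroup of $\pi_1(N_\phi)$ with quotient isomorphic to $Q$. As
$L\to\infty$, the number of $Q$-covers converges in distribution to a random
variable $X_g$, whatever the generating set (Section~\ref{expect}). Put
$p(Q,g)=\mathbf P(X_g>0)$. The main result of \cite{DT}, Theorem~7.1 there,
is the following.

\begin{theorem}\label{poisson}
Let $Q$ be a non-abelian finite simple group, and set
$\mu=\num{H_2(Q;\Z)}/\num{\Out(Q)}$. As $g\to\infty$, the law of $X_g$ tends
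to the Poisson law of mean $\mu$. In particular $p(Q,g)\to 1-e^{-\mu}$.
\end{theorem}

For instance, $\mu=1$ for $Q=A_5$, so about $63\%$ of splittings of large
genus have an $A_5$-cover.

\subsection{Mapping class group}
For a finite group $G$, let $\A_g(G)$ be the set of epimorphisms
$\pi_1(\Sigma_g)\to G$, taken modulo $\Aut(G)$. The group $\M_g$ acts on this
set, and we also reprove the description of the action given in
\cite[Theorems 1.3 and 7.4]{DT}.

\begin{theorem}\label{alternating}
Let $Q$ be a non-abelian finite simple group, and let $g$ be large enough.
The $\M_g$-orbits $\Omega$ in $\A_g(Q)$ are indexed by $H_2(Q;\Z)/\Out(Q)$,
and the image of $\M_g$ in $\Sym(\A_g(Q))$ is $\prod_\Omega\Alt(\Omega)$.
\end{theorem}

Dunfield and Thurston deduce the alternating action from the classification
of finite simple groups. They avoid the classification for the orbit of the
zero class, by a theorem of Gilman and a bound on sections of 2-transitive
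groups. The proof here treats all orbits alike and needs none of these
results.

\subsection{Commutator identities}
Every proof of Theorem~\ref{poisson} in \cite{DT} rests on a determination of
the orbits of $\M_g$, and that is the part we simplify. It has two halves
there. An argument with curves splits off trivial handles. Then Livingston's
theorem \cite{Liv} classifies epimorphisms up to trivial handles, using the
equality of bordism and homology in dimension two and a handle decomposition
of a bordism. Zimmermann \cite{Zim} gave an algebraic proof of Livingston's
theorem, whose technique was extended to branched covers in \cite{CLP}.

We get both halves from the identity
\[
 \cj a[b,c]\;[a,cd]=[ab,c]\;\cj c[a,d]
\]
and two more obvious ones. The point is that this identity is a change of
basis in the free group of rank four, and so is a mapping class in genus two.
Setting $c=1$ gives a handle slide, and iterating the identity splits off
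handles. Setting $d=1$ shows that the stable orbits form a central extension
of the target group, which is then easily seen to be the universal one. We
only treat perfect targets, since the two theorems need no more; the orbit
theorem of \cite{DT} covers all finite groups. Like the original, our proof
gives no explicit bound on the genus.

Several of the ideas come from earlier work. The outline, from orbits to
Hall's lemma to moments, is that of the second proof of Theorem~\ref{poisson}
in \cite[\S7]{DT}. The counting, the pigeonhole step in
Lemma~\ref{destabilize}, and the uses of $Q^2$ and $Q^3$ in
Section~\ref{sec-alt} are also taken from that paper. Building a central
extension out of a semigroup of orbits is the method of Conway and Parker for
braid groups \cite{FV}. Such semigroups are studied in higher genus in
\cite{KK}, and a proof of genus stabilization by this method is announced in
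\cite{CLP}. The case $d=1$ of the identity is one of Miller's relations for
$H_2$ \cite{Mil}, whose topological meaning is explained in \cite{DS}. The
algebra in Lemma~\ref{stable} parallels the theorem that the non-abelian
tensor square of a perfect group is its universal central extension
\cite{BL}.

\subsection{Outline of contents}
Section~\ref{sec-perfect} finds the orbits for a perfect group, and
Section~\ref{sec-simple} completes the proof of Theorem~\ref{poisson}.
Section~\ref{sec-alt} is needed only for Theorem~\ref{alternating}.

\section{Epimorphisms onto a perfect group}\label{sec-perfect}

Throughout this section $G$ is a finite perfect group. We write
$\cj xy=xyx^{-1}$ and $[x,y]=xyx^{-1}y^{-1}$. We first encode homomorphisms
to $G$ as words and attach an invariant to them. We then show that the
invariant is complete in large genus.

\subsection{Words}\label{words}
Let $F_{2g}$ be free on $\alpha_1,\beta_1,\dots,\alpha_g,\beta_g$, and let
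$\delta=\prod[\alpha_i,\beta_i]$, so that
$\pi_1(\Sigma_g)=F_{2g}/\langle\!\langle\delta\rangle\!\rangle$. Let
$\Gamma_g$ be the group of automorphisms of $F_{2g}$ that fix $\delta$. By
the Dehn--Nielsen--Baer theorem \cite[Ch.~8]{FM}, the image of $\Gamma_g$ in
$\Out(\pi_1(\Sigma_g))$ is $\M_g$.

A \emph{letter} is a pair $(a,b)\in G\times G$. A \emph{word}
$w=(a_1,b_1)\cdots(a_g,b_g)$ of length $g$ is the same thing as a
homomorphism $F_{2g}\to G$. Put $\partial w=\prod[a_i,b_i]$, and let $\cj xw$
be the result of conjugating every entry by $x$. Call $w$ \emph{generating}
if its entries generate $G$. Thus the epimorphisms $\pi_1(\Sigma_g)\to G$ are
the generating words of length $g$ with $\partial w=1$.

Two words are \emph{equivalent}, written $w\sim w'$, if they differ by
precomposition with an element of $\Gamma_g$. Equivalence is compatible with
concatenation, and it preserves length, $\partial$, and the property of being
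generating.

\subsection{Associated homology classes}\label{classes}
We use the standard facts about the universal central extension $\Gt\to G$
\cite[\S6.9]{Wei}. The group $\Gt$ is perfect, the kernel is the finite group
$H_2(G;\Z)$, and $\Gt$ has a unique homomorphism over $G$ to any central
extension of $G$. The construction is natural in $G$, and by the K\"unneth
formula it commutes with finite direct products.

Lift the entries of $w$ to $\Gt$ and put
\[
 h(w)=\prod[\tilde a_i,\tilde b_i]\in\Gt .
\]
This does not depend on the lifts, as the kernel is central. It is the value
on $\delta$ of any lift $F_{2g}\to\Gt$ of $w$, so equivalent words have the
same $h$. Also $h(uv)=h(u)h(v)$, and $h(w)$ lies over $\partial w$.

\begin{theorem}\label{orbits}
For all large $g$, two generating words of length $g$ are equivalent if and
only if they have the same value of $h$.
\end{theorem}

The proof uses only the following three moves.

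\begin{lemma}\label{moves}
For all $a,b,c,d\in G$ and all words $u,v$,
\begin{align}
 (a,b)&\sim(ab,a^{-1}),\tag{A}\label{A}\\
 u\,v&\sim \cj{\partial u}v\;u,\tag{B}\label{B}\\
 \cj a(b,c)\;(a,cd)&\sim(ab,c)\;\cj c(a,d).\tag{C}\label{C}
\end{align}
\end{lemma}

\begin{proof}
Treat $a,b,c,d$ and the entries of $u,v$ as free variables. In each line, the
entries on the left and the entries on the right are two bases of one free
group. They have the same product of commutators; in \eqref{C} both products
expand to $\cj a[b,c]\,[a,c]\,\cj c[a,d]$. If the left basis is taken as the
standard one, the automorphism carrying it to the right basis therefore fixes
$\delta$.
\end{proof}

\subsection{Stabilization}
Call a letter of the form $(x,1)$ a \emph{tube}, and let $e=(1,1)$. By
\eqref{B}, tubes commute with all words up to equivalence. By \eqref{A}, the
letter $(1,x)$ is equivalent to a tube. The next two lemmas show that most of
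a long generating word can be turned into copies of $e$.

\begin{lemma}\label{slide}
If $v$ is generating and $t$ is a word of $n$ tubes, then $tv\sim e^nv$.
\end{lemma}

\begin{proof}
With $c=1$, move \eqref{C} reads $(x,1)(a,d)\sim(xa,1)(a,d)$. Applying
\eqref{A} to the second letter first, and undoing it afterwards, gives the
same with $xad$ in place of $xa$. A tube can be placed before any letter
$(a_i,b_i)$ of $v$, so its entry can be multiplied by $a_i$ or by $a_ib_i$
without changing anything else. These elements generate $G$.
\end{proof}

\begin{lemma}\label{destabilize}
Every generating word $w$ of length $g\geq2\num G$ is equivalent to
$e^{g-2\num G}v$ for some generating word $v$ of length $2\num G$.
\end{lemma}

\begin{proof}
Any two letters can be written as the left side of \eqref{C}, where the first
entries have product $\cj ab\cdot a=ab$. So \eqref{C} followed by \eqref{B}
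gives
\[
 (x,*)(y,*)\sim(*,*)(xy,*),
\]
with stars for entries we do not track. In a word of length at least
$\num G$, two of the partial products of the first entries agree, so some
non-empty run of consecutive first entries has product $1$. Applying the
displayed move along this run produces a letter $(1,*)$. Hence such a word is
equivalent to one that begins with a tube.

Repeating this gives $w\sim tu$, where $t$ consists of tubes and $u$ has
length $\num G$. There are only $\num G$ different tubes, so we can reorder
$t$ so that each of its letters occurs among its last $\num G$. These last
letters followed by $u$ form a generating word $v$, and Lemma~\ref{slide}
finishes the proof.
\end{proof}

\subsection{Stable equivalence}
Write $u\approx v$ if $tu\sim t'v$ for some words of tubes $t$ and $t'$.
Since tubes commute with everything, this is an equivalence relation
compatible with concatenation. Its classes form a monoid $U$, on which
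$\partial$ and $h$ are well-defined homomorphisms. Let $\pair{a,b}\in U$ be
the class of the letter $(a,b)$.

\begin{lemma}\label{stable}
The homomorphism $h\colon U\to\Gt$ is injective.
\end{lemma}

\begin{proof}
With $d=1$, the last letter in \eqref{C} is a tube, and so
\begin{equation}
 \pair{ab,c}=\pair{\cj ab,\cj ac}\,\pair{a,c}.\tag{$*$}\label{star}
\end{equation}
Taking $b=a^{-1}$ shows that each generator of $U$ has a left inverse, so $U$
is a group. By \eqref{B} we have $uvu^{-1}=\cj{\partial u}v$ in $U$. Thus
$\partial\colon U\to G$, which is onto because $G$ is perfect, is a central
extension.

For each $a\in G$ choose a preimage $\hat a\in U$. Fix $c$, and write
$\pair{a,c}=z(a)[\hat a,\hat c]$, where $z(a)$ lies in the abelian group
$\ker\partial$. Now \eqref{star} and the usual expansion of a commutator say
that
\[
 \pair{ab,c}=\hat a\pair{b,c}\hat a^{-1}\pair{a,c},\qquad
 [\widehat{ab},\hat c]=\hat a[\hat b,\hat c]\hat a^{-1}[\hat a,\hat c].
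\]
Comparing them gives $z(ab)=z(a)z(b)$. As $G$ is perfect, $z$ is trivial, so
$\pair{a,c}=[\hat a,\hat c]$.

Let $s\colon\Gt\to U$ be the homomorphism over $G$. Then
$s(h\pair{a,c})=[s(\tilde a),s(\tilde c)]=\pair{a,c}$, so $s\circ h$ is the
identity of $U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{orbits}]
By Lemma~\ref{destabilize}, it is enough to show that $e^nv\sim e^nv'$ for
$n=g-2\num G$, whenever $v,v'$ are generating words of length $2\num G$ with
$h(v)=h(v')$. Lemma~\ref{stable} gives words of tubes $t,t'$, necessarily of
the same length $m$, with $tv\sim t'v'$. By Lemma~\ref{slide} we get
$e^mv\sim e^mv'$, and hence $e^nv\sim e^nv'$ for all $n\geq m$. There are
only finitely many pairs $(v,v')$, so a single bound on $g$ serves for all of
them.
\end{proof}

\section{Covers with simple covering group}\label{sec-simple}

Here we prove Theorem~\ref{poisson} by computing the expected number of
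epimorphisms onto a perfect group and applying the answer to the powers of
$Q$. We use two facts from elementary probability. A random walk on a finite
group tends to the uniform distribution if its possible steps generate the
group and include the identity. Non-negative integer random variables whose
$k$th factorial moments tend to $\mu^k$, for every $k$, tend in distribution
to the Poisson law of mean $\mu$ \cite[\S1.4]{Bol}.

\begin{lemma}\label{count}
Let $G$ be finite and perfect, and let $s\in\Gt$. As $g\to\infty$, the number
of generating words of length $g$ with $h(w)=s$ is
$(1+o(1))\num G^{2g}/\num{\Gt}$.
\end{lemma}

\begin{proof}
For a uniformly random word, $h(w)$ is a random walk of length $g$ on $\Gt$
whose possible steps are the commutators. These include $1$ and generate
$\Gt$. The probability that $w$ is generating tends to $1$.
\end{proof}

\subsection{Expected number of epimorphisms}\label{expect}
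Let $G$ be finite and perfect, and choose the $\beta_i$ to be meridians of
$H_g$. The epimorphisms that extend over $H_g$ then form the set $E_g$ of
generating words of $g$ tubes, and $\num{E_g}=(1+o(1))\num G^g$. Let
$\E_g=E_g/\Aut(G)$. By van Kampen's theorem, the $G$-covers of $N_\phi$
correspond to $\E_g\cap\phi\,\E_g$. The size of this set depends only on the
image of $\phi$ in a finite group, namely the image of $\M_g$ in
$\Sym(\A_g(G))$, where the walk becomes uniform as $L\to\infty$. So the
number of $G$-covers has a limiting law that is independent of the generating
set. It is bounded for fixed $g$, so its moments converge too.

\begin{lemma}\label{moment}
For $G$ finite and perfect,
\[
 \lim_{g\to\infty}\lim_{L\to\infty}
 \mathbf E\,\#\{\text{epimorphisms }\pi_1(N_\phi)\to G\}=\num{\Gt}.
\]
\end{lemma}

\begin{proof}
Let $O_g$ be the set of generating words of length $g$ with $h=1$. It
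contains $E_g$, and $\Aut(G)$ acts freely on both sets. For large $g$,
Theorem~\ref{orbits} says that $O_g/\Aut(G)$ is a single $\M_g$-orbit. Thus
each element of $E_g$ extends over the second handlebody with limiting
probability $\num{E_g}/\num{O_g}$. The inner limit is therefore
$\num{E_g}^2/\num{O_g}$, and this tends to $\num{\Gt}$ by Lemma~\ref{count}.
\end{proof}

To pass from $Q$ to its powers we need a lemma of Hall \cite{Hall}.

\begin{lemma}\label{hall}
Let $f_i\colon\pi\to Q_i$, for $1\leq i\leq k$, be epimorphisms onto
non-abelian simple groups. Then $(f_1,\dots,f_k)$ maps $\pi$ onto
$\prod Q_i$ if and only if the kernels $K_i$ of the $f_i$ are distinct.
\end{lemma}

\begin{proof}
Necessity is clear. If the maximal normal subgroups $K_i$ are distinct, then
$f_i(K_j)=Q_i$ for $j\neq i$. Since $Q_i$ is perfect, $f_i$ also maps the
iterated commutator of the subgroups $K_j$, $j\ne i$, onto $Q_i$. That
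subgroup lies in all these $K_j$, so the image of $\pi$ contains the $i$th
factor.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{poisson}]
If $N_\phi$ has $X$ covers with group $Q$, then by Lemma~\ref{hall} there are
exactly $\num{\Aut(Q)}^kX(X-1)\cdots(X-k+1)$ epimorphisms from
$\pi_1(N_\phi)$ onto $Q^k$. The universal central extension of $Q^k$ is
$\Qt^k$, so Lemma~\ref{moment} gives
\[
 \lim_{g\to\infty}\mathbf E\,[X_g(X_g-1)\cdots(X_g-k+1)]
 =\left(\frac{\num{\Qt}}{\num{\Aut(Q)}}\right)^{k}
 =\left(\frac{\num Q\,\num{H_2(Q;\Z)}}{\num Q\,\num{\Out(Q)}}\right)^{k}
 =\mu^k
\]
for every $k\geq1$. The theorem follows.
\end{proof}

\section{The alternating action}\label{sec-alt}

This section proves Theorem~\ref{alternating}. The plan is to show that the
action on an orbit is 3-transitive and that some mapping class moves a small,
non-empty part of the orbit. This suffices by the following form of Bochert's
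classical bound \cite{Boc}, whose proof we recall.

\begin{lemma}\label{bochert}
Let $P\leq\Sym(\Omega)$ be 3-transitive, with $\num\Omega=n$ finite. If some
non-identity element of $P$ moves fewer than $n/9$ points, then $P$ contains
$\Alt(\Omega)$.
\end{lemma}

\begin{proof}
Take $\sigma\neq1$ in $P$ whose support $S$ has the least possible size $m$.
Fix $x\in S$ and $y\notin S$. Choose $\rho\in P$ uniformly subject to
$\rho x=x$ and $\rho\sigma x=y$, and put $\tau=\rho\sigma\rho^{-1}$. Since
$\tau x=y$, the element $\tau$ does not preserve $S$, so
$[\sigma,\tau]\neq1$. Let $D=S\cap\rho S$ be the intersection of the supports
of $\sigma$ and $\tau$. The commutator fixes every point outside
$D\cup\sigma D\cup\tau D$, and hence $m\leq3\num D$.

By 3-transitivity, $\rho$ sends each point of $S\setminus\{x,\sigma x\}$ to a
uniform point of $\Omega\setminus\{x,y\}$. Taking expectations, and using
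$m<n/9$,
\[
 m\leq3+3(m-2)\,\frac{m-1}{n-2}<3+\frac{m-1}{3}.
\]
So $m\leq3$, and $\sigma$ is a transposition or a 3-cycle. By 3-transitivity,
$P$ contains all transpositions or all 3-cycles.
\end{proof}

\subsection{A mapping class with small support}\label{small}
Now take $G=Q$. A word has $\partial w=1$ exactly when $h(w)\in H_2(Q;\Z)$.
So for large $g$, Theorem~\ref{orbits} and Lemma~\ref{count} show that $h$
identifies the set of $\M_g$-orbits in $\A_g(Q)$ with
$H_2(Q;\Z)/\Aut(Q)=H_2(Q;\Z)/\Out(Q)$. The element we need is a nested
commutator, as in the usual construction of Brunnian braids.

\begin{lemma}\label{support}
For all large $g$ and each orbit $\Omega\subset\A_g(Q)$, some mapping class
acts non-trivially on $\Omega$ and moves fewer than $\num\Omega/9$ points.
\end{lemma}

\begin{proof}
Fix $r$ with $(1-\num Q^{-2})^r<1/(10\num{\Qt})$, and let $g>r$. Move
\eqref{B} on the letters in positions $i$ and $i+1$ defines a permutation
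$\sigma_i$ of the words of length $g$, induced by an element of $\Gamma_g$.
For $1\leq i\leq r$, the composite $\rho_i=\sigma_{r-1}\cdots\sigma_i$, with
$\rho_r=1$, carries the $i$th letter unchanged to position $r$. Set
\[
 \tau_i=\rho_i^{-1}\sigma_r^2\rho_i,\qquad
 \psi=[\tau_r,[\tau_{r-1},\dots,[\tau_2,\tau_1]\dots]].
\]

Let $Z_i$ be the set of words whose $i$th letter is $e$. Each $\tau_j$
replaces every letter by a conjugate, and so preserves every $Z_i$. Moreover
$\tau_i$ is the identity on $Z_i$, because $\sigma_r$ simply transposes $e$
and its neighbour. Hence $\psi$ is the identity on $Z_1\cup\dots\cup Z_r$,
and it moves at most $(1-\num Q^{-2})^r\num Q^{2g}$ words. By
Lemma~\ref{count}, at least $(1+o(1))\num Q^{2g}/\num{\Qt}$ words represent
points of $\Omega$, and each point has the same number of representatives.
So for large $g$, fewer than $\num\Omega/9$ points are moved.

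To see that some point is moved, consider a word $w=u_1\cdots u_r\,(x,1)\,v$,
where the $u_i$ are letters, and put $z_i=\partial u_i$. By \eqref{B},
$\tau_i$ replaces $x$ by $\cj{z_i}x$ and changes nothing else. So $\psi$
conjugates $x$ by $y=[z_r,[z_{r-1},\dots,[z_2,z_1]\dots]]$. As $Q$ has
trivial centre and is generated by commutators, we can choose
$u_1,\dots,u_r$ in turn so that $y\neq1$, and then choose $x$ with
$\cj yx\neq x$. For large $g$, Lemma~\ref{count} provides a generating word
$v$ for which $w$ represents a point of $\Omega$. The words $w$ and $\psi w$
are different but end in the same generating word $v$, so no automorphism of
$Q$ takes one to the other.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{alternating}]
The orbits were identified in Section~\ref{small}. Take two triples of
distinct points in an orbit $\Omega$, and represent all six points by words
with the same value $s$ of $h$. By Lemma~\ref{hall}, each triple defines a
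generating word over $Q^3$, and both words have $h=(s,s,s)$. For large $g$
they are equivalent, by Theorem~\ref{orbits} for $Q^3$. Thus $\M_g$ is
3-transitive on $\Omega$. By Lemmas~\ref{bochert} and~\ref{support}, its
image contains $\Alt(\Omega)$. The image is no larger, because $\M_g$ is
perfect for $g\geq3$ \cite[Theorem~5.2]{FM}.

It remains to see that $\M_g$ maps onto $\prod\Alt(\Omega)$. If not,
Lemma~\ref{hall} gives distinct orbits $\Omega$ and $\Omega'$ on which the
actions have the same kernel. These sets have more than six elements, so the
resulting isomorphism $\Alt(\Omega)\to\Alt(\Omega')$ comes from a bijection
$\Omega\to\Omega'$. Its graph is a proper invariant subset of
$\Omega\times\Omega'$. But the argument above, with $Q^2$ in place of $Q^3$,
shows that $\M_g$ is transitive on $\Omega\times\Omega'$.
\end{proof}

\end{document}
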